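# Exterior and symmetric powers for all cyclic p-groups, and Jordan blocks in representations of classical groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a recursion for the Jordan form of every exterior power of a unipotent or nilpotent matrix in odd characteristic $p$. This solves the problem of decomposing exterior and symmetric powers of modules for cyclic $p$-groups, previously solved for groups of order $p$ and for $p=2$. We deduce the Jordan forms of all unipotent and nilpotent elements on tilting modules of classical groups, in terms of their characters, and on the Mathieu–Papadopoulo family of irreducible modules. We also settle exterior powers of nilpotent matrices for $p=2$.

## 1. Introduction

Let $K$ be algebraically closed of characteristic $p>0$. The letter $q$ denotes a power of $p$, possibly $1$. A *module* is a finite-dimensional $K$-space with a nilpotent operator $x$. We treat two tensor products together.

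- In the **unipotent case**, $u=1+x$ acts on a tensor product as $u\otimes u$. This is the representation theory of cyclic $p$-groups.
- In the **nilpotent case**, $x$ acts as $x\otimes1+1\otimes x$.

Let $\mathcal R$ be the category of modules and $\mathcal R_q$ the subcategory where $x^q=0$. Their Green rings $R$ and $R_q$ have bases consisting of the Jordan blocks $V_n$ of size $n$. We put $V_0=0$. Multiplication in $R$ is known [Gr] and is the same in both cases. The Frobenius twist $V_n^{(1)}$ is $V_n$ in the unipotent case and $nV_1$ in the nilpotent case.

Knowing all exterior powers is equivalent to knowing the additive Adams operations $\psi^k$, defined by

$$\lambda_t(V)=\sum_j[\Lambda^jV]t^j,\qquad \lambda_{-t}(V)=\exp\Big(-\sum_{k\ge1}\psi^k(V)\frac{t^k}{k}\Big).\tag{1}$$

### Previous results

Korhonen [K1, Problem 1.1] asks for the Jordan form of a unipotent element on an irreducible module of a simple algebraic group. For classical groups in good characteristic, he answers this for the composition factors of $V\otimes V^*$, $\Lambda^2V$ and $S^2V$. The nilpotent analogue is in [K2].

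For the fundamental modules $\Lambda^jV$ of $\mathrm{SL}(V)$, the question is an older problem, stated as open in [BJ1]. The best general results I know are the following.

- Almkvist and Fossum [AF] solved it in 1978 for elements of order $p$.
- Kouwenhoven [Kw] computed $\lambda_t$ on the ring generators $\chi_q=V_{q+1}-V_{q-1}$. Building on this, Hughes–Kemper [HK] and Bryant–Johnson [BJ1] handled exterior and symmetric powers of degree less than $p$. For $p\nmid k$, the map $\psi^k$ is the ring endomorphism with $\psi^k(\chi_q)=g_k(\chi_q)$, where $g_k(z+z^{-1})=z^k+z^{-k}$ [BJ1, Propositions 2.1 and 4.1].
- Symonds [Sy] and Bryant–Johnson [BJ2] reduced symmetric powers to exterior powers.
- For $p=2$, Himstedt and Symonds [HS] solved the unipotent case. Korhonen [K3] treated squares in the nilpotent case.

The missing operations are the $\psi^k$ with $p\mid k$, which need not be multiplicative.

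### New results

Write $s_+=\max(s,0)$. For $1\le a<p$ and $0\le b\le p$, put

$$a*b=\{|a-b|+1,\ |a-b|+3,\ \dots,\ \min(a+b,\,2p-a-b)-1\}.$$

This set is empty for $b=0,p$. In all cases

$$\sum_{c\in a*b}c=ab-p(a+b-p)_+.\tag{2}$$

**Theorem A.** *Let $p$ be odd and $p\mid k$. There are additive maps $\psi_a^k:R\to R$, for $1\le a<p$, with $\psi_1^k=\psi^k$ and $\psi_a^k(V_1)=a$, satisfying the following recursion. Let $n=bq+r$ with $0\le b<p$ and $0\le r\le q$. Put $\omega=V_{pq}-V_{pq-1}$, so that $\omega^2=1$, and put $m=(n-(p-a)q)_+$. Then*

$$\boxed{\ \psi_a^k(V_n)=\omega^{bk}\!\!\sum_{c\in a*(b+1)}\!\!\psi_c^k(V_r)+\omega^{(b-1)k}\sum_{c\in a*b}\psi_c^k(V_{q-r})+p\,\omega^{(a-1)k}\,\psi^{k/p}\big(V_m^{(1)}\big).\ }$$

If we choose $q<n\le pq$, the two sums involve smaller blocks and the last term involves a smaller $k$. The operations with $p\nmid k$ are known, and they are the same in both cases by Lemma 2. Thus Theorem A determines every $\Lambda^jV$.

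For example, when $p=3$ it gives $\psi^3(V_6)=3(V_9-V_8)(V_3-V_2)V_2^{(1)}$. Hence $\Lambda^3V_6$ is $2V_6+V_8$ in the unipotent case and $V_6+2V_7$ in the nilpotent case.

**Corollary B.** *For odd $p$, Theorem A determines:*

1. *all symmetric powers, and the Hilbert series of the invariant ring, of every module for every cyclic $p$-group;*
2. *the Jordan form of every unipotent or nilpotent element on every tilting module of $\mathrm{SL}(V)$, $\mathrm{Sp}(V)$ or $\mathrm{SO}(V)$, from the character of that module.*

The auxiliary maps $\psi_a^k$ describe further irreducible modules. Let $\nu'$ be the conjugate of a partition $\nu$, and let $s_\nu$ be the Schur polynomial.

**Theorem C.** *Let $p$ be odd, $1\le a<p$, and $V\in\mathcal R$. Let $\nu$ be a partition with at most $a$ parts, $\nu_1\le\dim V$ and $\nu_1-\nu_a\le p-a$. The class in $R$ of the irreducible $\mathrm{GL}(V)$-module $L(\nu')$ is the coefficient of $(-t)^{|\nu|}$ in*

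$$\frac1{p^a}\sum_\xi\ \overline{s_\nu(\xi)}\prod_{i<j}|\xi_i-\xi_j|^2\ \exp\Big(-\sum_{p\nmid k}\Big(\sum_i\xi_i^k\Big)\psi^k(V)\frac{t^k}k-\sum_{p\mid k}\psi_a^k(V)\frac{t^k}k\Big),$$

*where $\xi$ runs over the $a$-element sets of complex $p$-th roots of unity.*

With Steinberg's tensor product theorem, this answers Korhonen's problem in odd characteristic for all the modules of [MP]. These include $L(c\varpi_i)$ for every multiple of every fundamental weight of $\mathrm{SL}(V)$. We do not solve the problem for arbitrary irreducible modules.

**Theorem D.** *Let $p=2$, and consider the nilpotent case. For $q<n\le2q$ and $w=V_{2q-1}$,*

$$\lambda_t(V_n)\equiv(1+wt^2)^{n-q}\,\lambda_{wt}(V_{2q-n})$$

*modulo blocks of even size. This determines all $\Lambda^jV_n$ recursively.*

To prove Theorem A, we pass to the stable category for the operator $x^q$ while remembering the action of $x$. There the exterior algebra has generators only in degrees $1$ and $p$ (Proposition 9). Those of degree $1$ give the two sums, and those of degree $p$ give the last term.

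## 2. Exterior algebras in tensor categories

Our tensor categories are symmetric, rigid, abelian and $K$-linear, with finite-dimensional Hom spaces and $\operatorname{End}(\mathbf 1)=K$. We write $[\mathcal C]$ for the split Grothendieck ring. If $\mathcal A$ is semisimple, the objects of $\mathcal A\boxtimes\mathcal C$ are finite sums $\bigoplus Y\boxtimes C_Y$ over simple objects $Y\in\mathcal A$. Graded objects obey the Koszul sign rule.

Let $P$ be graded in odd positive degrees, or in any positive degrees if $p=2$. An ungraded object is placed in degree $1$. The identity of $P$ extends to a Hopf map $\operatorname{Ten}P\to\operatorname{Sh}P$ from the tensor algebra to the shuffle algebra. On $P^{\otimes j}$ this map is the antisymmetrizer. We define $\Lambda P=\bigoplus_j\Lambda^jP$ to be its image, the Nichols algebra of $P$.

We use its standard properties. Its primitive part is $P$, it satisfies $\Lambda(P\oplus P')=\Lambda P\otimes\Lambda P'$, and it commutes with exact symmetric monoidal functors. On modules it is the usual exterior algebra. So (1) defines additive operations $\psi^k$ in any tensor category.

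Write $\mathsf m:P\otimes\Lambda^{j-1}P\to\Lambda^jP$ for the product and $\Delta$ for the component of the coproduct in the reverse direction. The derivation extending $f\in\operatorname{End}P$ is $\mathsf m(f\otimes1)\Delta$.

Let $H$ be a connected graded Hopf algebra. Call a graded direct summand $P$ of $H^{>0}$, in degrees as above, *biprimitive* if the reduced coproduct kills $P$ and the projection onto $P$ kills products of positive-degree terms. The universal properties then give Hopf maps

$$\operatorname{Ten}P\xrightarrow{f}H\xrightarrow{g}\operatorname{Sh}P$$

whose composite is the antisymmetrizer. This construction works in any additive symmetric monoidal category. The next lemma adapts an argument of Milnor and Moore [MM].

**Lemma 1.** *In a semisimple tensor category, suppose $P$ is biprimitive in $H$. If $H$ vanishes above degree $d$ and $\Lambda P$ is nonzero in degree $d$, then $f$ is epic and $g$ is monic. Thus $H\cong\Lambda P$.*

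*Proof.* The Hopf subalgebra $B=\operatorname{im}f$ has $B^d\ne0$. Suppose $j$ is minimal with $B^j\ne H^j$, and write $H^j=B^j\oplus C$. Consider product, coproduct and projection:

$$B^d\otimes C\to H^{d+j}\to H^d\otimes H^j\to H^d\otimes C.$$

Expand this using the bialgebra axiom. Any term in which $C$ contributes degree less than $j$ to the right factor lands in $H^d\otimes B^j$. The composite is therefore the inclusion, which is nonzero. This contradicts $H^{d+j}=0$. The assertion about $g$ is dual. ∎

**Lemma 2.** *Let $p\nmid k$. Then $\psi^k$ is multiplicative in any tensor category. The ring $R$ and the operation $\psi^k$ on it are the same in the unipotent and nilpotent cases.*

*Proof.* For an automorphism $\sigma$ of $Y$ with $\sigma^k=1$, put $\operatorname{tr}(\sigma|Y)=\sum_\eta\tilde\eta[Y_\eta]$. Here $Y_\eta$ is an eigenobject and $\tilde\eta$ is the Brauer lift of its eigenvalue.

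Let a $k$-cycle $\sigma$ act on $\Lambda^k(M\otimes K^k)$. Computed in an eigenbasis of $K^k$, its trace is $(-1)^{k-1}\psi^k(M)$ by (1). In the permutation basis, only the stable summand $M^{\otimes k}$ contributes, with the same sign. We obtain the formula $\psi^k(M)=\operatorname{tr}(\sigma|M^{\otimes k})$ of Benson and Bryant [Be, Br]. It implies multiplicativity.

For the comparison we follow an idea of McNinch [Mc]. In $K[x_1,\dots,x_l]/(x_i^{n_i})$, write $\prod(1+x_i)-1=\sum x_iu_i$, where each $u_i$ has constant term $1$. The automorphism $x_i\mapsto x_iu_i$ identifies the two tensor products. If $l=k$ and the $n_i$ are equal, we can average the expression $\sum x_iu_i$ over $\langle\sigma\rangle$. The automorphism then commutes with $\sigma$, so the traces agree. ∎

The remaining operations are encoded by

$$\operatorname{Nm}(M):=\prod_{\zeta^p=1}\lambda_{-\zeta t}(M)=\exp\Big(-p\sum_{p\mid k}\psi^k(M)\frac{t^k}k\Big).\tag{3}$$

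Let $U=K[d]/(d^p)$, graded by $\deg d=1$. Given $M$ and $j\geq 1$, put

$$N=M\otimes U,\qquad Z=\Lambda^jN.$$

Then $Z=\bigoplus Z_i$ inherits a grading from $U$, and $d$ acts as a derivation with $d^p=0$.

**Lemma 3.** *Let $\mu$ be a $K$-linear functor to finite-dimensional vector spaces, and let $\theta$ be a natural endomorphism of $\mu$. Suppose $\theta_Z$ is diagonalizable and factors, as a $K[d]$-map, through a free $K[d]/(d^p)$-module. Then the additive function $Y\mapsto\operatorname{rank}\theta_Y$ vanishes on the coefficient of $t^j$ in $\operatorname{Nm}(M)$.*

*Proof.* The image of $\theta_Z$ is a graded direct summand on which $\theta_Z$ is invertible. It is therefore free, so its graded dimension vanishes at a primitive $p$-th root of unity $\zeta$. The coefficient in question is $(-1)^j\sum_i\zeta^i[Z_i]$. ∎

The free modules we use have the form

$$\mu(N\otimes\Lambda^{j-1}N)=U\otimes\mu(M\otimes\Lambda^{j-1}N).\tag{4}$$

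For an indecomposable object $Y$, its *multiplicity functor* is $\operatorname{Hom}(Y,-)/\operatorname{rad}(Y,-)$.

## 3. The operations $\psi^k_a$

Until Section 7, $p$ is odd. We recall standard facts about Verlinde categories; see [GM, EO, CEN].

Let $\mathcal V$ be the semisimplification of the category of tilting $\mathrm{SL}_2$-modules. Its simple objects $L_c$, for $1\le c<p$, are the images of $S^{c-1}K^2$. Put $L_p=0$, and $L_c=0$ for $c\le0$. Then

$$L_a\otimes L_b=\bigoplus_{c\in a*b}L_c.$$

The category is $\mathbb Z/2$-graded, with $L_c$ of parity $c-1$. The object $\Pi=L_{p-1}$ has square $\mathbf 1$ and symmetry $-1$. Put $\pi=-[\Pi]$.

Classes in $[\mathcal V]$ are determined by evaluating characters at the roots $z$ with $z^{2p}=1\ne z^2$. For $j<p$, symmetric and exterior powers are summands of tensor powers, so they can be computed from characters. This gives

$$\lambda_t(L_c)=\prod_{i=1}^c(1+z^{c+1-2i}t)\qquad(1\le c<p).\tag{5}$$

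In particular, $\Lambda L_c$ has top degree $c$. The character of $S^jL_b$ is the balanced Gaussian binomial $\binom{b+j-1}{j}_z$. Hence, for $1\le b\le p$,

$$S^{p-b}L_b\cong\Pi^{b-1},\qquad S^jL_b=0\quad(p-b<j<p).\tag{6}$$

For $1\le a<p$, let $\mathcal V(a)$ be the semisimplification of the category of tilting $\mathrm{GL}_a$-modules. Its simple objects $X_\nu$ are indexed by the *alcove* of dominant weights with $\nu_1-\nu_a\le p-a$. Let $X$ be the natural object. We use three facts.

- $X\otimes X_\nu$ is the sum of the $X_{\nu+\epsilon_i}$ with $\nu+\epsilon_i$ in the alcove.
- For $\xi$ as in Theorem C, the map $\operatorname{ev}_\xi:[X_\nu]\mapsto s_\nu(\xi)$ is a ring homomorphism.
- Restriction to the principal $\mathrm{SL}_2$ gives a tensor functor $\mathcal V(a)\to\mathcal V$ with $X\mapsto L_a$.

Skew Howe duality [MP] says that $\Lambda(K^a\otimes V)$ is a tilting $\mathrm{GL}_a$-module. The multiplicity space of the indecomposable summand of highest weight $\nu$ is the irreducible $\mathrm{GL}(V)$-module $L(\nu')$. Since $a<p$, the maps $(K^a\otimes V)^{\otimes j}\to\Lambda^j(K^a\otimes V)\to(K^a\otimes V)^{\otimes j}$ split over $\mathrm{GL}_a$, as one sees by choosing a basis of $V$. Thus

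$$\Lambda(X\boxtimes V)=\bigoplus_\nu X_\nu\boxtimes L(\nu'),\tag{7}$$

summed over partitions in the alcove with $\nu_1\le\dim V$.

Let $\mathcal A$ be $\mathcal V$ or $\mathcal V(a)$, and let $\mathfrak g\in\mathcal A$ be the image of $\mathfrak{sl}_2$ or $\mathfrak{sl}_a$, respectively. The Lie algebra action gives natural maps $\delta_Y:\mathfrak g\otimes Y\to Y$ satisfying the Leibniz rule. The objects with $\delta_Y=0$ form a tensor subcategory $\mathcal A_0$.

**Lemma 4.** *If $\mathcal C$ is a tensor category, $M\in\mathcal A\boxtimes\mathcal C$ and $p\mid k$, then $\psi^k(M)\in[\mathcal A_0]\otimes[\mathcal C]$. Moreover, $[\mathcal V_0]\subseteq\mathbb Z[\pi]$.*

*Proof.* Let $Y$ be simple with $\delta_Y\ne0$, and let $\mu$ be the multiplicity functor of an indecomposable object $Y\boxtimes C$. A section of $\delta_Y$ gives a natural section of $\mu(\delta_Z)$. By the Leibniz rule,

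$$\delta_Z=\mathsf m(\delta_N\otimes1)(1\otimes\Delta).$$

So the identity of $\mu(Z)$ factors $d$-equivariantly through (4). By Lemma 3, $Y\boxtimes C$ does not occur in $\operatorname{Nm}(M)$. Now take logarithms in (3).

For the last statement, the suitably normalized Casimir operator acts on $L_c$ by $c^2-1$. Hence $\delta_{L_c}\ne0$ for $1<c<p-1$. ∎

By Lemma 4 and parity, for $p\mid k$ we can **define** $\psi_a^k:R\to R$ by

$$\psi^k(L_a\boxtimes V)=\pi^{(a-1)k}\,\psi_a^k(V).\tag{8}$$

Clearly $\psi_1^k=\psi^k$. Evaluate (5) at a primitive $p$-th root of unity, where $\pi=1$. This gives $\psi_a^k(V_1)=a$. Forgetting $x$ then gives $\dim\psi_a^k(V)=a\dim V$.

Let $\pi_1,\pi_2$ be the two copies of $\pi$ in $[\mathcal V\boxtimes\mathcal V]$. Then

$$\psi^k(L_a\boxtimes L_b\boxtimes V)=\pi_1^{(a-1)k}\pi_2^{(b-1)k}\sum_{c\in a*b}\psi_c^k(V).\tag{9}$$

Indeed, apply Lemma 4 and parity to each copy of $\mathcal V$. The left side is then the displayed monomial times an element of $R$. The functor $\otimes:\mathcal V\boxtimes\mathcal V\to\mathcal V$ identifies that element.

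## 4. The stable category

Let $\mathcal S$ be the stable category of $\mathcal R_p$. We write $y$ for the operator on its objects. Restriction to a regular unipotent or nilpotent element of $\mathrm{SL}_2$ gives a symmetric monoidal functor $\mathcal V\to\mathcal S$ with $L_c\mapsto V_c$.

This functor is bijective on isomorphism classes. We may therefore regard $\mathcal V$ as a subcategory of $\mathcal S$ with the same objects and fewer morphisms. The Heller shift is $\Omega=\Pi\otimes-$. Let $e_i:\mathbf 1\to L_{i+1}$ be the morphism in $\mathcal S$ given by a highest weight vector, with $e_0=1$.

**Lemma 5.** *Every morphism $f:W\to W'$ in $\mathcal S$ has a unique expansion*

$$f=\sum_{i=0}^{p-2}f_i\circ(e_i\otimes1_W),\qquad f_i\in\operatorname{Hom}_{\mathcal V}(L_{i+1}\otimes W,W').$$

*Put $\Phi f=f_0$ and $\partial f=f_1$.*

1. *$\Phi:\mathcal S\to\mathcal V$ is a symmetric monoidal functor. It reflects split epimorphisms and split monomorphisms.*
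2. *Suppressing symmetry isomorphisms,*
$$\partial(f'f)=\Phi f'\circ\partial f+\partial f'\circ(1\otimes\Phi f),\qquad\partial(f\otimes f')=\partial f\otimes\Phi f'+\Phi f\otimes\partial f'.$$
3. *For $1\le c\le p-2$, $\partial$ is nonzero on every surjection $V_{c+1}\to V_c$ and every injection $V_c\to V_{c+1}$.*

*Proof.* Duality reduces the expansion to the case $W=\mathbf 1$, $W'=L_c$. There the stable Hom space has basis $e_{c-1}$.

The vector $e_i\otimes e_j$ has weight $i+j$. It is therefore killed by every $\mathrm{SL}_2$-map to $S^lK^2$ with $l<i+j$. Multiplying expansions now gives (2) and shows that $\Phi$ is a symmetric monoidal functor. Its kernel contains no isomorphism between indecomposables, so it lies in the radical. This proves (1).

In (3) we have $f_0=0$. If also $f_1=0$, then $f$ is stably a sum of maps raising weights by at least $2$. Such maps $V_{c+1}\to V_c$ land in the radical, and such maps $V_c\to V_{c+1}$ kill the socle. The same holds for maps factoring through a projective. This is a contradiction. ∎

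Let $\mathcal S_q$ be the category of objects of $\mathcal S$ equipped with an endomorphism $x$ satisfying $x^q=y$. Define its tensor product by the same formula as in $\mathcal R$. It is a Krull–Schmidt category. Setting $y=x^q$ gives symmetric monoidal functors

$$\mathcal R_{pq}\xrightarrow{\ \rho\ }\mathcal S_q\xrightarrow{\ \Phi\ }\mathcal V\boxtimes\mathcal R_q.$$

Call an object *liftable* if it is isomorphic to one in the image of $\rho$. We use the same notation and terminology after applying $\mathcal V\boxtimes-$.

For $n=bq+r$ as in Theorem A, the module $V_n=K[x]/(x^n)$ decomposes over $K[y]$ as

$$V_n=\bigoplus_{j=0}^{q-1}B_j,\qquad B_j=K[y]x^j\cong\begin{cases}V_{b+1}&j<r,\\V_b&j\ge r.\end{cases}\tag{10}$$

The operator $x$ maps $B_j$ to $B_{j+1}$, with indices modulo $q$. These maps are isomorphisms except possibly for $j=r-1$ and $j=q-1$. If $0<r<q$, the two exceptions are a surjection and an injection, respectively. Hence

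$$\Phi\rho V_n=(L_{b+1}\boxtimes V_r)\oplus(L_b\boxtimes V_{q-r}).\tag{11}$$

For $1\le n<pq$ these objects are nonzero and pairwise nonisomorphic. For $q>1$, however, their classes are linearly dependent. We recover the lost information using $\partial$. The construction is motivated by the role of $\mathrm{OSp}(1|2)$ in [CEO, §5].

For $W\in\mathcal S$ and a morphism $f$, put

$$E(W)=W\oplus(L_2\otimes W),\qquad E(f)=\begin{pmatrix}\Phi f&\partial f\\0&1\otimes\Phi f\end{pmatrix}.$$

By Lemma 5, $E$ is a $K$-linear functor $\mathcal S\to\mathcal V$. It kills $y$, because $y$ is nilpotent on each $L_c$ and $\operatorname{Hom}_{\mathcal V}(L_2\otimes L_c,L_c)=0$. So each $Y\in\mathcal S_q$ gives a natural exact sequence

$$0\to\Phi Y\to E(Y)\to L_2\otimes\Phi Y\to0\qquad\text{in }\mathcal V\boxtimes\mathcal R_q.\tag{12}$$

Let $\mu_{c,s}$ be the multiplicity functor of $L_c\boxtimes V_s$, where $0<s<q$. An extension of $L_2\otimes C'$ by $C$ has a connecting morphism, taken in the stable category of $\mathcal R_q$. The Heller shift there sends $V_s$ to $V_{q-s}$. The connecting morphism thus induces linear maps

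$$\mu_{c,s}(C')\to\mu_{c\pm1,q-s}(C),$$

natural in the extension. For $1\le b\le p-2$ and $0<r<q$, apply this twice to (12) to obtain a natural endomorphism

$$\theta_Y:\ \mu_{b+1,r}(\Phi Y)\to\mu_{b,q-r}(\Phi Y)\to\mu_{b+1,r}(\Phi Y).$$

**Lemma 6.** *For $V\in\mathcal R_{pq}$, the map $\theta_{\rho V}$ is diagonalizable, and its rank is the multiplicity of $V_{bq+r}$ in $V$. The objects $\rho V_n$, for $1\le n<pq$, are indecomposable. Consequently, summands of liftable objects are liftable, and $\bar R=R_{pq}/(V_{pq})$ embeds in $[\mathcal S_q]$.*

*Proof.* By (11), both multiplicity spaces are nonzero on $\rho V_n$ only for $n=bq+r$. In that case both are lines.

For this $n$, the $L_b$-component of (12) is an extension of $V_r$ by $V_{q-r}$. It has one basis vector for each $B_j$. By Lemma 5(3), $x$ is nonzero along each step of $B_0\to\cdots\to B_{q-1}$. The middle term is therefore the projective module $V_q$, and the connecting map is an isomorphism. The same holds for the $L_{b+1}$-component, using the order $B_r,\dots,B_{q-1},B_0,\dots,B_{r-1}$. Hence $\theta_{\rho V_n}\ne0$, proving the first assertion.

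If this $\rho V_n$ decomposed, each summand would account for just one term of (11), and $\theta$ would vanish. For all other $n$, the object (11) is already indecomposable. ∎

For $M\in\mathcal V\boxtimes\mathcal S$, the antisymmetrizer of $M^{\otimes j}$ lies in the semisimple subcategory $\mathcal V\boxtimes\mathcal V$. It is thus a split epimorphism followed by a split monomorphism. Denote its image by $A^jM$, and put $AM=\bigoplus_jA^jM$.

Any morphism commuting with the antisymmetrizers induces a morphism of these images. So $A$ is functorial, endomorphisms extend to derivations, and $A$ is also defined on $\mathcal V\boxtimes\mathcal S_q$. We have

$$A(M\oplus M')=AM\otimes AM',\qquad\Phi AM=\Lambda\Phi M.$$

Define $\psi_A^k$ and $\operatorname{Nm}_A$ using $A$ in place of $\Lambda$. Lemma 3 holds for $A$ with the same proof.

Let $O\subseteq\bar R$ be the subring generated by $R_q$ and $\omega$. It has basis $V_i,V_{pq-i}$ for $1\le i\le q$. By (11), $\Phi$ maps $O$ isomorphically onto $\mathbb Z[\pi]\otimes R_q$, fixing $R_q$ and sending $\omega$ to $\pi$.

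**Proposition 7.** *Let $M\in\mathcal V\boxtimes\mathcal S_q$, and suppose every $A^jM$ is liftable. Then $\psi_A^k(M)\in[\mathcal V]\otimes O$ whenever $p\mid k$.*

*Proof.* Put $N=M\otimes U$ and $Z=A^jN$. The object $Z$ is liftable. Apply Lemma 5(2) to $N^{\otimes j}$ and pass to its quotient $Z$. This gives

$$\partial(x_Z)=\mathsf m\circ(\partial(x_N)\otimes h)\circ(1\otimes\Delta),$$

where $h$ is the action of $u$ on $\Lambda^{j-1}\Phi N$ in the unipotent case, and $h=1$ in the nilpotent case.

The middle factor is the off-diagonal entry of $x$ on $E(N)\otimes\Lambda^{j-1}\Phi N$. So the extension $E(Z)$ is obtained from this extension by pullback along $1\otimes\Delta$ and pushout along $\mathsf m$. All these maps and extensions are $d$-equivariant. By naturality of connecting morphisms, $\theta_Z$ factors through

$$\mu_{b+1,r}(\Phi N\otimes\Lambda^{j-1}\Phi N),$$

which is free by (4). Here we work separately in each component of the auxiliary factor $\mathcal V$.

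By Lemmas 3 and 6, no $V_{bq+r}$ with $1\le b\le p-2$ and $0<r<q$ occurs in $\operatorname{Nm}_A(M)$. The only other basis elements outside $O$ are the $V_{bq}$ with $2\le b\le p-2$. Their images under $\Phi$ are $L_b\boxtimes V_q$, and these are excluded by Lemma 4 applied to $\Phi M$. Thus $\operatorname{Nm}_A(M)$ has coefficients in $[\mathcal V]\otimes O$. Take logarithms. ∎

## 5. The generators of degree p

We use the standard structure of strict polynomial functors of degree $p$. For $0\le i<p$, let $D_i$ be the simple functor and $\nabla_i$ the costandard functor of highest weight $(p-i,1^i)$. Put $D_p=0$. Then $D_0(V)=V^{(1)}$ and $\nabla_0=S^p$. The de Rham and Koszul complexes give exact sequences

$$0\to D_i\to\nabla_i\to D_{i+1}\to0,\qquad 0\to\nabla_i\to S^{p-i}\otimes\Lambda^i\to\nabla_{i-1}\to0,\tag{13}$$

the second for $i\ge1$. For $i\ge1$, the functor $D_i$ is both a subobject and, by duality, a quotient of $S^{p-i}\otimes\Lambda^i$. The functor $V\mapsto V^{\otimes p}$ is projective and injective.

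**Lemma 8.** *For $1\le b\le p$, we have $D_i(V_b)\cong\Omega^iV^{(1)}_{(b-i)_+}$ in $\mathcal S$. For $i\ge1$, all morphisms of polynomial functors $D_i\to\otimes^p$ and $\otimes^p\to D_i$ vanish in $\mathcal S$ when evaluated at $V_b$.*

*Proof.* For $i\ge b$ we have $D_i(V_b)=0$. For $1\le i<b$, the module $S^{p-i}V_b$ is projective by (6). The morphisms in the statement factor through $S^{p-i}\otimes\Lambda^i$, so they vanish stably.

By (6), $\nabla_{b-1}(V_b)=S^{p-b}V_b\otimes\Lambda^bV_b\cong\Omega^{b-1}V_1$. The second sequence of (13) then gives $\nabla_i(V_b)\cong\Omega^iV_1$ for all $i<b$.

Put $Y_i=\Omega^iD_i(V_b)$. Since $\Omega^2\cong1$, the first sequence gives triangles $Y_{i+1}\to Y_i\to V_1\to$ for $i<b$. Starting from $Y_b=0$, realize these triangles by extensions of modules. We obtain a chain

$$0=Y'_b\subset\cdots\subset Y'_0,\qquad\dim Y'_i=b-i,$$

with $Y_i'$ stably isomorphic to $Y_i$. The module $Y'_0$ is stably isomorphic to $V_b^{(1)}$ and has the same dimension, so it is isomorphic to $V_b^{(1)}$. Its submodule $Y_i'$ must be $V_{b-i}^{(1)}$. ∎

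Let $J=\Pi\boxtimes\rho V_{pq-1}$. It has square $\mathbf 1$, symmetry $+1$ and class $\pi\omega$. The operator $x$ acts on it as zero.

**Proposition 9.** *With $a,n,m$ as in Theorem A, put*

$$M=L_a\boxtimes\rho V_n,\qquad T=J^{a-1}\otimes\rho V_m^{(1)},$$

*in degrees $1$ and $p$, respectively. Then, as graded objects of $\mathcal V\boxtimes\mathcal S_q$,*

$$\rho\,\Lambda(L_a\boxtimes V_n)\cong AM\otimes AT.$$

*Proof.* **Step 1: without the operator $x$.** For $B\in\mathcal R_p$, let $H(B)$ be the Hopf algebra $\Lambda(L_a\boxtimes B)$, viewed in $\mathcal V\boxtimes\mathcal S$.

First take $B=V_c$ and put $s=(a+c-p)_+$. In (7), consider $\nu=(p-a+1,1^{a-1})$. The object $X_\nu=S^{p-a}X\otimes\det$ maps to $\Pi^{a-1}$ by (6). So $H(B)^p$ has the direct summand

$$T(B)=\Pi^{a-1}\boxtimes D_{p-a}(B)\cong J^{a-1}\otimes V_s^{(1)}.$$

For $0<j<p$, the object $H(B)^j\otimes H(B)^{p-j}$ is a natural summand of $(L_a\boxtimes B)^{\otimes p}$. Lemma 8 therefore shows that $P=H(B)^1\oplus T(B)$ is biprimitive.

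We compute the top degree of $\Lambda\Phi P$ after applying $\otimes:\mathcal V\boxtimes\mathcal V\to\mathcal V$. By (2) and (5), the generators of degree $1$ contribute $ab-ps$ with $b=c$. Those of degree $p$ become $L_s$ or $sL_1$, so they contribute $ps$. The top degree is thus $ac$. On the other hand, $H(B)$ vanishes above degree $ac$, since $\Lambda(L_a\boxtimes B)$ is $(\Lambda L_a)^{\otimes c}$ when $y$ is forgotten.

By Lemmas 1 and 5(1), the map $\operatorname{Ten}P\to H(B)$ is split epic and $H(B)\to\operatorname{Sh}P$ is split monic. Hence $H(B)\cong AP$ as Hopf algebras.

Taking tensor products gives $H(B)\cong A(H(B)^1\oplus T(B))$ for every $B\in\mathcal R_p$. This Hopf algebra comes from the semisimple subcategory, where all kernels split. Therefore $T(B)$ is the kernel of the reduced coproduct on $H(B)^p$, also in $\mathcal V\boxtimes\mathcal S$. It follows that $T(B)$ is functorial in $B$. It preserves direct sums, so it is an additive functor. We may write

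$$T(B)=J^{a-1}\otimes F(B),\qquad F:\mathcal R_p\to\mathcal S\ \text{additive},\qquad F(V_c)\cong V^{(1)}_{(a+c-p)_+}.$$

**Step 2: restoring $x$.** Let $B$ be $V_n$ with the operator $y=x^q$. In the unipotent case, $u$ acts on $H(B)$ by a Hopf automorphism. In the nilpotent case, $x$ acts as a derivation and a coderivation. In both cases the primitive generators $M$ and $T(B)$ are preserved. Hence

$$H(B)\cong AM\otimes AT(B)\qquad\text{in }\mathcal V\boxtimes\mathcal S_q.$$

It remains to prove that $F(B)\cong\rho V_m^{(1)}$ in $\mathcal S_q$. Note that

$$m=r(a+b+1-p)_++(q-r)(a+b-p)_+.\tag{14}$$

In the nilpotent case, $x$ acts on $H(B)^p$ as $\mathsf m(x\otimes1)\Delta$, so it kills $T(B)$. The claim follows from (10) and (14).

**Step 3: the unipotent case.** Here $u$ acts on $F(B)$ by $F(u)=1+F(x)$. Put $b'=a+b-p$ and apply $\Phi F$ to (10). Isomorphisms remain isomorphisms. The exceptional maps become zero: for $0<r<q$ they join nonisomorphic simple or zero objects, and otherwise nilpotence forces this. Thus

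$$\Phi F(B)\cong(L_{b'+1}\boxtimes V_r)\oplus(L_{b'}\boxtimes V_{q-r})\cong\Phi\rho V_m.$$

Since $T(B)$ is a summand of $H(B)^p$, Lemma 6 shows that $F(B)$ is liftable. If $F(B)$ is zero or indecomposable, (11) now forces $F(B)\cong\rho V_m$.

Suppose instead that it decomposes. Then $0<r<q$, and each of the two displayed summands is nonzero and of the form (11). This forces $b',b'+1\in\{1,p-1\}$, so $p=3$ and $a=b=2$. Each summand of $F(B)$ is then isotypic in $\mathcal S$, of type $V_1$ or $V_2$. Both of these have stable endomorphism ring $K$. Since $r$ and $q-r$ are less than $q$, we get $F(x)^{q-1}=0$.

But $x^{q-1}:B_0\to B_{q-1}$ is a surjection $V_3\to V_2$, and we claim that $F$ does not kill it. Here (7) gives $T(B)=H(B)^3=\Pi\boxtimes D_1(B)$ for $B=V_2,V_3$, with $D_1(B)=S^3B/B^{(1)}$. The surjection sends a permutation basis of $V_3$ to $v,\ v+yv,\ v+2yv$, where $v$ generates $V_2$. The product of the three basis vectors is invariant. It maps to $v^3-v(yv)^2$, which is nonzero in $D_1(V_2)\cong V_2$. A nonzero map $V_1\to V_2$ is stably nonzero. This proves the claim and gives a contradiction. ∎

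## 6. Proofs of the results for odd p

**Proof of Theorem A.** By Proposition 9 and Lemma 6, all $A^jM$ and $A^jT$ are liftable. Taking logarithms gives, in $[\mathcal V]\otimes\bar R$,

$$\pi^{(a-1)k}\psi_a^k(V_n)=\psi_A^k(M)+p\,\psi_A^{k/p}(T).\tag{15}$$

Since $m\le(p-1)q$, Proposition 9 with $a=1$ gives $A\rho V_m^{(1)}\cong\rho\Lambda V_m^{(1)}$. The object $J$ is invertible with trivial symmetry, and $k/p\equiv k\pmod2$. Therefore

$$\psi_A^{k/p}(T)=(\pi\omega)^{(a-1)k}\,\psi^{k/p}(V_m^{(1)}).$$

By (11) and (9),

$$\Phi\psi_A^k(M)=\pi_1^{(a-1)k}\Big(\pi_2^{bk}\sum_{c\in a*(b+1)}\psi_c^k(V_r)+\pi_2^{(b-1)k}\sum_{c\in a*b}\psi_c^k(V_{q-r})\Big).$$

By Proposition 7, we recover $\psi_A^k(M)$ from this expression by replacing $\pi_2$ with $\omega$. Substituting in (15) proves the theorem modulo $V_{pq}$.

Finally, $\dim\omega=1$. By (2) and (14), both sides of the asserted formula have dimension $an$. They are therefore equal. ∎

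**Proof of Corollary B.** (1) Write $\sum_j[S^jV]t^j=\exp(\sum_k\psi_S^k(V)t^k/k)$. Symonds' theorem, in the form given in [BJ2, §6], says that for $q\le n\le pq$,

$$\psi_S^k(V_n)=gV_{pq/g}-\omega^k\psi^k(V_{pq-n}),\qquad g=\gcd(k,pq).$$

Here the Heller translate is written using $\omega$, and the projective term is fixed by dimension. Theorem A evaluates the right side. Modules are self-dual, and each block has a one-dimensional fixed space. So the Hilbert series of the invariants is obtained by sending every basis element $V_i$ to $1$ in $\sum_j[S^jV]t^j$.

(2) For these groups in odd characteristic, the $\Lambda^jV$ are tilting. Tilting modules are determined by their characters, and they are closed under tensor products and restriction to Levi subgroups [Ja, II.E]. If the character of a tilting module $W$ is an integer polynomial in the characters of the $\Lambda^jV$, then its class in $R$ is the same polynomial in the $[\Lambda^jV]$. This covers $\mathrm{SL}$, $\mathrm{Sp}$ and $\mathrm{SO}_{2l+1}$, and also $\mathrm{GL}$ after twisting by a power of the determinant.

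For $\mathrm{SO}_{2l}$, it covers $W\oplus W^\tau$, where $\tau$ is conjugation by a reflection. If the element has a block of odd size on $V$, it commutes with an isometry of determinant $-1$. It then has the same Jordan form on $W$ and $W^\tau$. Otherwise it lies in a Levi subgroup $\mathrm{GL}_l$, or in its Lie algebra, and we restrict $W$ to that subgroup. ∎

**Proof of Theorem C.** For $\nu$ in the alcove, the residues of the integers $\nu_i+a-i$ form an $a$-element subset $I(\nu)\subset\mathbb Z/p$. These integers are $a$ consecutive elements of the preimage of $I(\nu)$ in $\mathbb Z$. Hence $I(\nu)$ and $|\nu|$ determine $\nu$.

Suppose $\delta_{X_\nu}=0$. Then the tensor Casimir $\sum e_{ij}\otimes e_{ji}$ of $\mathfrak{gl}_a$ is scalar on $X\otimes X_\nu$. It acts on $X_{\nu+\epsilon_i}$ by $\nu_i+1-i$, and these numbers are distinct modulo $p$. So $X\otimes X_\nu$ is simple, which means that $I(\nu)$ is a cyclic interval. If also $p$ divides $|\nu|$, summing the elements of the interval shows that $I(\nu)=\{0,\dots,a-1\}$. The bialternant formula then gives $s_\nu(\xi)=\pm1$, independently of $\xi$.

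By Lemma 4, $\operatorname{ev}_\xi\psi^k(X\boxtimes V)$ is therefore independent of $\xi$ when $p\mid k$. Take $\xi=\{\zeta^{a-1},\zeta^{a-3},\dots,\zeta^{1-a}\}$, with $\zeta$ a primitive $p$-th root of unity. This evaluation factors through $[\mathcal V]$, so the value is $\psi_a^k(V)$ by (8). For $p\nmid k$, Lemma 2 gives the value $(\sum_i\xi_i^k)\psi^k(V)$.

By (7), the exponential in Theorem C now equals

$$\sum_\nu s_\nu(\xi)\,[L(\nu')]\,(-t)^{|\nu|}.$$

The $a$-th exterior power of the normalized Fourier matrix of $\mathbb Z/p$ is unitary. Together with the bialternant formula, this gives

$$p^{-a}\sum_\xi\prod_{i<j}|\xi_i-\xi_j|^2\,s_\kappa(\xi)\overline{s_\nu(\xi)}=\delta_{\kappa\nu}$$

for alcove weights with $|\kappa|=|\nu|$. The theorem follows. ∎

## 7. The nilpotent case for p = 2

**Proof of Theorem D.** Work in the semisimplification of $\mathcal R$ [EO], whose simple objects are the blocks of odd size. The Heller shift in $\mathcal R_{2q}$ gives $wV_n=V_{2q-n}$ and $w^2=1$ there. By induction, every simple object $Y$ has square $\mathbf 1$. Its symmetry is a scalar of square $1$, hence is the identity. So $\Lambda Y=\mathbf 1\oplus Y$.

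Let $H$ be the image of the Hopf algebra $\Lambda V_n$. Korhonen [K3] proved that

$$\Lambda^2V_n\cong\Lambda^2V_{2q-n}\oplus(n-q)V_{2q-1}.$$

Hence $H^2$ is a sum of $\lfloor n/2\rfloor$ simple objects $Y_i$, none of which is trivial when $n$ is odd. On the other hand, $H^1\otimes H^1$ is zero for even $n$ and trivial for odd $n$. So the product and coproduct between $H^1\otimes H^1$ and $H^2$ vanish, and $P=H^1\oplus H^2$ is biprimitive.

The top degree of $\Lambda P$ is $n$. Lemma 1 therefore gives

$$\lambda_t(V_n)\equiv(1+V_nt)\prod_i(1+Y_it^2).$$

Comparing this formula for $n$ and $2q-n$ proves the congruence.

It remains to find the even blocks. The operator $x^2$ acts on $\Lambda^jV_n$ with the Jordan form of $\Lambda^j(V_{\lceil n/2\rceil}\oplus V_{\lfloor n/2\rfloor})$, which is known by induction. Subtract the contribution of the odd blocks. Each remaining block $V_{2i}$ contributes $2V_i$, so its multiplicity is determined. ∎
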